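\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}

\title{A short proof of condensation for the two dimensional\\ Bose gas in the Gross-Pitaevskii regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $N$ bosons on the two-dimensional unit torus with scattering length of order $e^{-N}$, Caraci, Cenatiempo and Schlein proved that the ground state energy lies between $2\pi N-C$ and $2\pi N+C\log N$, and that a state of energy at most $2\pi N+K$ has on average at most $C(1+K)$ particles outside the condensate. We give an elementary proof of their theorem. The lower bound and condensation follow from one algebraic identity and the Poincar\'e inequality. No Fock space, unitary renormalization, localization or a priori condensation is needed. A short additional argument removes the logarithm from the upper bound.
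\end{abstract}

\section{Introduction}

Let $\Lambda=[-1/2;1/2]^2$, with opposite sides identified. A gas of $N$ bosons on $\Lambda$ in the Gross-Pitaevskii regime is described by the operator
\begin{equation}\label{eq:HN}
H_N=\sum_{j=1}^N-\Delta_{x_j}+\sum_{i<j}^N e^{2N}V(e^N(x_i-x_j))
\end{equation}
on the space $L^2_s(\Lambda^N)$ of permutation symmetric functions. The potential $V\in L^3(\bR^2)$ is radial and non-negative, it vanishes for $|x|>R_0$, and it is not identically zero. We regard $H_N$ as a quadratic form on $H^1(\Lambda^N)\cap L^2_s(\Lambda^N)$, and we write $E_N$ for its ground state energy.

The interaction enters our estimates through its scattering length $\fa>0$. If $B_R$ is the centered disk of radius $R>R_0$, then
\begin{equation}\label{eq:defa}
\frac{2\pi}{\log(R/\fa)}=\min\Big\{\int_{B_R}\Big[|\nabla\phi|^2+\frac12V|\phi|^2\Big]\,:\,\phi\in H^1(B_R),\ \phi=1\text{ on }\partial B_R\Big\}.
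\end{equation}
By \cite[App.~A]{LY} or \cite[Theorem C.1]{LSSY}, the minimizer $\phi_R$ is radial and non-negative, and
\begin{equation}\label{eq:phi}
-\Delta\phi_R+\frac12V\phi_R=0\ \text{ in }\mathcal D'(B_R),\qquad
\phi_R(x)=\frac{\log(|x|/\fa)}{\log(R/\fa)}\ \text{ for }R_0<|x|\le R.
\end{equation}
These two-body facts are all that we take from the literature on Bose gases.

The asymptotics $E_N/N\to2\pi$ goes back to Lieb and Yngvason \cite{LY} and to Lieb, Seiringer and Yngvason \cite{LSY}. Condensation of low-energy states, here in the mode $\ph_0\equiv1$, is due to Lieb and Seiringer \cite{LS}. Caraci, Cenatiempo and Schlein \cite[Theorem 1.1]{CCS} sharpened both results as follows. Our goal is a simple proof of their theorem.

\begin{theorem}\label{thm:main}
Let $V$ be as above. There is a constant $C>0$, depending only on $V$, with
\begin{equation}\label{eq:EN}
2\pi N-C\le E_N\le2\pi N+C\log N.
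\end{equation}
Moreover, if $N$ is large enough, $K>0$, and $\psi_N\in L^2_s(\Lambda^N)$ is a unit vector with $\langle\psi_N,H_N\psi_N\rangle\le2\pi N+K$, then $\gamma_N=\tr_{2,\dots,N}|\psi_N\rangle\langle\psi_N|$ obeys
\begin{equation}\label{eq:BEC}
1-\langle\ph_0,\gamma_N\ph_0\rangle\le\frac{C(1+K)}{N}.
\end{equation}
\end{theorem}

The same authors later computed $E_N$ up to $o(1)$ in \cite{CCS2}, which shows that the logarithm in \eqref{eq:EN} is not needed (for the thermodynamic limit, see \cite{FGJMO}). We also obtain this improvement directly.

\begin{theorem}\label{thm:nolog}
Under the same assumptions, $E_N\le2\pi N+C$. In particular, the ground state satisfies \eqref{eq:BEC} with $K$ independent of $N$.
\end{theorem}

The proof in \cite{CCS} builds on \cite{BBCS2}. It transfers $H_N$ to a Fock space of excitations and conjugates it with the exponentials of a quadratic and of a cubic operator, whose kernels come from a Neumann problem. It then localizes the number of excitations, and it uses the earlier condensation theorem to exclude states in which this number is large.

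All these steps can be avoided, for the following reason. Measured by its integral, the interaction in \eqref{eq:HN} is very strong. Its effective strength, however, is the energy per particle $2\pi$. This number is the same for every $V$, and it is well below the gap $4\pi^2$ of the Laplacian on $\Lambda$. Hence \eqref{eq:HN} can always be treated as a weakly coupled system, provided that no error term is estimated by $\int V$.

In three dimensions, weak coupling is an extra assumption, under which the gap was used to prove condensation in \cite{BBCS1,NNRT,H}. The closest predecessor of our lower bound is the argument of Nam, Napi\'orkowski, Ricaud and Triay \cite[Sec.~1]{NNRT} for the three-dimensional torus and scattering length below $\pi/6$, which was inspired by \cite{BFS,FS}. The square that we complete in the potential energy is theirs, and so is the strategy of paying for the remainder with the gap. The square that we complete in the kinetic energy is a first quantized version of the one used by Brooks \cite{Br} and in \cite{BBCO}. What we add is the observation that in two dimensions no smallness assumption is left, the two-body estimate \eqref{eq:w-energy}, and an arrangement of the two squares in which the Poincar\'e inequality replaces Bogoliubov's diagonalization. For the upper bounds we use a Jastrow function \cite{J} and the Jackson-Feenberg form of its energy \cite{JF}. Theorem \ref{thm:nolog} then follows from a recursion in the number of particles.

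The lower bound does use the size of the coupling in \eqref{eq:HN}. For a scattering length $e^{-N/\kappa}\fa$, our estimates would apply only if $\kappa<(\sqrt2-1)\pi$; the theorem of \cite{CCS} is the case $\kappa=1$. Also, unlike the renormalization of \cite{CCS,CCS2}, our argument does not lead to the excitation spectrum.

Sec.~\ref{sec:two} introduces the two-body functions that we need. Sec.~\ref{sec:lower} contains the lower bound and Sec.~\ref{sec:upper} the energy of the trial state. They are combined in Sec.~\ref{sec:main} to prove Theorem \ref{thm:main}. Sec.~\ref{sec:h} is needed only for Theorem \ref{thm:nolog}. App.~\ref{app:f} derives some standard consequences of \eqref{eq:phi}. From now on $N$ is large, $C$ denotes constants that depend only on $V$, and integrals without a domain are over $\Lambda$.

\section{The Two-Body Correlations}\label{sec:two}

Put $W(x)=\frac12e^{2N}V(e^Nx)$. For symmetric $\psi$, we have
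\begin{equation}\label{eq:form}
\frac1N\langle\psi,H_N\psi\rangle=\|\nabla_{x_1}\psi\|^2+\sum_{j=2}^N\langle\psi,W(x_1-x_j)\psi\rangle.
\end{equation}
For a radius $N^{-1/2}\le\ell\le1/4$, we define a function $f$ on $\Lambda$ and a number $\lambda$ by
\begin{equation}\label{eq:deff}
f(x)=\begin{cases}\phi_{e^N\ell}(e^Nx)&\text{if }|x|\le\ell,\\ 1&\text{otherwise,}\end{cases}
\qquad\quad \lambda=\frac{2\pi}{N+\log(\ell/\fa)}.
\end{equation}
We take $N$ so large that $e^{-N}R_0\le\ell/2$ and $0<\lambda\le8/N$ for all such $\ell$. Let $\sigma$ be the uniform probability measure on the circle $|x|=\ell$. The next lemma is proved in App.~\ref{app:f}.

\begin{lemma}\label{lm:f}
The function $f$ is even and Lipschitz, and $0\le f\le1$. Furthermore:
\begin{enumerate}[i)]
\item For every Lipschitz function $u$ on $\Lambda$,
\begin{equation}\label{eq:f-weak}
\int\big[\nabla f\cdot\nabla u+Wfu\big]=\lambda\int u\,d\sigma.
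\end{equation}
In particular, taking $u=1$ and $u=f$,
\begin{equation}\label{eq:f-int}
\int Wf=\int\big[|\nabla f|^2+Wf^2\big]=\lambda.
\end{equation}
\item The function $v=1-f^2$ satisfies $\|v\|_1\le4\ell^2/N$ and $\|v\|_2\le C/N$.
\end{enumerate}
\end{lemma}

By \eqref{eq:f-weak}, we have $-\Delta(1-f)=Wf-\lambda\sigma$. For the lower bound it is better to spread the mass $\lambda$ over the whole torus. Since $\int Wf=\lambda$, there is a unique real function $w\in W^{2,3}(\Lambda)\subset C^1(\Lambda)$ with
\begin{equation}\label{eq:defw}
-\Delta w=Wf-\lambda,\qquad\int w=0.
\end{equation}
We write $\widehat w(p)=\int w(x)e^{-ip\cdot x}dx$ for $p\in2\pi\bZ^2$.

\begin{lemma}\label{lm:w}
Let $\ell=1/4$. Then $|\widehat w(p)|\le\lambda/p^2$ for $p\ne0$, $\|w\|_2\le C\lambda$, and
\begin{equation}\label{eq:w-energy}
\int\big[|\nabla w|^2+Wf^2\big]\le\lambda+C\lambda^2.
\end{equation}
\end{lemma}

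\begin{proof}
The function $Wf$ is non-negative with integral $\lambda$, so its Fourier coefficients are bounded by $\lambda$. As $\sum_{p\ne0}|p|^{-4}<\infty$, the first two claims follow. Testing \eqref{eq:defw} against $f$ and against $w$ gives
\[
\int\nabla f\cdot\nabla w=\int Wf^2-\lambda\int f,\qquad\int Wfw=\int|\nabla w|^2.
\]
Therefore \eqref{eq:f-weak}, with $u=w$, reads
\[
\int\big[|\nabla w|^2+Wf^2\big]=\lambda\int f+\lambda\int w\,d\sigma.
\]
Here $\int f\le1$. Moreover $w=G*(Wf)$, where the Green function $G$ of the torus is smooth away from the origin. The support of $W$ has distance at least $1/8$ from the circle $|x|=1/4$. Hence $|w|\le C\lambda$ on this circle, and \eqref{eq:w-energy} follows.
\end{proof}

\section{Completion of the Squares}\label{sec:lower}

In this section $\ell=1/4$, so that $N\lambda=2\pi+O(N^{-1})$. Let $P_j$ be the orthogonal projection on $L^2(\Lambda^N)$ that averages over $x_j$, and let $Q_j=1-P_j$. We fix a symmetric $\psi\in H^1(\Lambda^N)$ with $\|\psi\|=1$ and we set, for $j=2,\dots,N$,
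\[
\delta=\|Q_1\psi\|^2,\qquad\xi_j=P_1P_j\psi,\qquad m=\|\xi_j\|^2=\langle\psi,\xi_j\rangle.
\]
Thus $\delta$ is the fraction of particles outside the condensate. The number $m$ does not depend on $j$, and $1-P_1P_j\le Q_1+Q_j$ gives
\begin{equation}\label{eq:m}
1-2\delta\le m\le1.
\end{equation}
For a function $k$ on $\Lambda$, we abbreviate $k_j=k(x_1-x_j)$. If $k$ has mean zero and $\delta$ is small, the vectors $k_j\xi_j$ are almost orthogonal.

\begin{lemma}\label{lm:orth}
Let $k\in L^2(\Lambda;\bR^d)$ with $\int k=0$. Then
\[
\Big\|\sum_{j=2}^Nk_j\xi_j\Big\|^2\le(N-1)\,m\,\|k\|_2^2+N^2\delta\,\sup_{p\ne0}|\widehat k(p)|^2.
\]
\end{lemma}

\begin{proof}
Since $\xi_j$ depends neither on $x_1$ nor on $x_j$, each of the $N-1$ diagonal terms equals $m\|k\|_2^2$. By symmetry, all off-diagonal terms coincide. With $X=(x_4,\dots,x_N)$, we have $\xi_2=\xi(x_3,X)$ and $\xi_3=\xi(x_2,X)$ for one and the same function $\xi$. Since $k$ is real, Parseval's identity gives
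\[
\langle k_2\xi_2,k_3\xi_3\rangle=\int_{\Lambda^{N-2}}\Big|\int k(x_1-y)\,\xi(y,X)\,dy\Big|^2dx_1dX\le\sup_{p\ne0}|\widehat k(p)|^2\,\|Q_3\xi_2\|^2,
\]
where we used $\widehat k(0)=0$. Finally, $\|Q_3\xi_2\|^2\le\|Q_3\psi\|^2=\delta$.
\end{proof}

The next proposition contains both the lower bound in \eqref{eq:EN} and the estimate \eqref{eq:BEC}.

\begin{prop}\label{prop:lower}
For all $N$ large enough and all $\psi$ as above,
\[
\langle\psi,H_N\psi\rangle\ge2\pi N+5N\delta-C.
\]
\end{prop}

\begin{proof}
Let $\Phi=\sum_{j=2}^Nw_j\xi_j$. By \eqref{eq:defw}, $-\Delta_{x_1}\Phi=\sum_{j=2}^N(W_jf_j-\lambda)\xi_j$. We expand two squares:
\begin{align*}
\|\nabla_{x_1}(\psi+\Phi)\|^2&=\|\nabla_{x_1}\psi\|^2+2\re\sum_{j=2}^N\langle\psi,W_jf_j\xi_j\rangle-2(N-1)m\lambda+\|\nabla_{x_1}\Phi\|^2,\\
\|W_j^{1/2}(\psi-f_j\xi_j)\|^2&=\langle\psi,W_j\psi\rangle-2\re\langle\psi,W_jf_j\xi_j\rangle+m\int Wf^2.
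\end{align*}
We sum the second line over $j$ and add the first. The terms $\langle\psi,W_jf_j\xi_j\rangle$ cancel, and \eqref{eq:form} turns into the identity
\begin{equation}\label{eq:identity}
\begin{split}
\frac1N\langle\psi,H_N\psi\rangle={}&\|\nabla_{x_1}(\psi+\Phi)\|^2+\sum_{j=2}^N\|W_j^{1/2}(\psi-f_j\xi_j)\|^2\\
&+(N-1)\,m\Big[2\lambda-\int Wf^2\Big]-\|\nabla_{x_1}\Phi\|^2.
\end{split}
\end{equation}
We drop the sum over $j$, which is non-negative. Since $\int w=0$, we have $Q_1\Phi=\Phi$. The Poincar\'e inequality $-\Delta_{x_1}\ge4\pi^2Q_1$ and the bound $\|a+b\|^2\ge\frac12\|a\|^2-\|b\|^2$ yield
\begin{equation}\label{eq:poincare}
\|\nabla_{x_1}(\psi+\Phi)\|^2\ge4\pi^2\|Q_1\psi+\Phi\|^2\ge2\pi^2\delta-4\pi^2\|\Phi\|^2.
\end{equation}
To control $\Phi$, we apply Lemma \ref{lm:orth} to the $\bR^3$-valued function $k=(\nabla w,2\pi w)$. For $|p|\ge2\pi$, Lemma \ref{lm:w} gives $|\widehat k(p)|^2\le\lambda^2(p^2+4\pi^2)/|p|^4\le\lambda^2/(2\pi^2)$. Thus
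\begin{equation}\label{eq:Phi}
\|\nabla_{x_1}\Phi\|^2+4\pi^2\|\Phi\|^2\le(N-1)\,m\Big[\int|\nabla w|^2+C\lambda^2\Big]+\frac{(N\lambda)^2}{2\pi^2}\,\delta.
\end{equation}
We insert \eqref{eq:poincare} and \eqref{eq:Phi} in \eqref{eq:identity}. Using first \eqref{eq:w-energy} and then \eqref{eq:m}, we get
\begin{align*}
\frac1N\langle\psi,H_N\psi\rangle&\ge(N-1)\,m\,(\lambda-C\lambda^2)+\Big[2\pi^2-\frac{(N\lambda)^2}{2\pi^2}\Big]\delta\\
&\ge(N-1)\lambda-CN\lambda^2+\Big[2\pi^2-2N\lambda-\frac{(N\lambda)^2}{2\pi^2}\Big]\delta.
\end{align*}
Since $N\lambda=2\pi+O(N^{-1})$, the first two terms add up to at least $2\pi-C/N$, and the last bracket converges to $2\pi^2-4\pi-2=5.17\ldots>5$.
\end{proof}

\section{The Trial State}\label{sec:upper}

Let again $N^{-1/2}\le\ell\le1/4$. Keeping $N$ and $f$ fixed, we define for $0\le n\le N$
\[
F_n=\prod_{1\le i<j\le n}f(x_i-x_j),\qquad Z_n=\int_{\Lambda^n}F_n^2,
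\]
with $Z_0=Z_1=1$. Our trial state is $F_N$. We compare the norms in the usual way (see \cite{D,BCOPS}). From $\prod_{i\le n}f^2(x_i-x_{n+1})\ge1-\sum_{i\le n}v(x_i-x_{n+1})$ and Lemma \ref{lm:f} ii), integration over $x_{n+1}$ gives
\begin{equation}\label{eq:Z}
Z_{n+1}\ge(1-4\ell^2)Z_n>0\qquad\text{for }n<N.
\end{equation}
For $n\ge2$, let $\widetilde F_n$ be the product $F_n$ with the factor $f(x_1-x_2)$ omitted. By translation invariance,
\begin{equation}\label{eq:defh}
h_n(x_1-x_2)=\frac1{Z_n}\int_{\Lambda^{n-2}}\widetilde F_n^2\,dx_3\dots dx_n
\end{equation}
defines a non-negative Lipschitz function $h_n$ on $\Lambda$. Since $\widetilde F_N\le F_{N-2}(x_3,\dots,x_N)$, it follows from \eqref{eq:Z} that
\begin{equation}\label{eq:h-easy}
\|h_N\|_\infty\le Z_{N-2}/Z_N\le(1-4\ell^2)^{-2}.
\end{equation}

\begin{prop}\label{prop:upper}
For $N^{-1/2}\le\ell\le1/4$, we have $E_N\le N(N-1)\,\lambda\,\|h_N\|_\infty$.
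\end{prop}

\begin{proof}
By the product rule, $\nabla_{x_1}F_N$ is a sum of $N-1$ terms, which are exchanged by permutations of $x_2,\dots,x_N$. Hence
\begin{align*}
\|\nabla_{x_1}F_N\|^2&=(N-1)\int_{\Lambda^N}\widetilde F_N\,\nabla f(x_1-x_2)\cdot\nabla_{x_1}\big[f(x_1-x_2)\widetilde F_N\big]\\
&=(N-1)Z_N\int\Big[|\nabla f|^2h_N+\frac12f\,\nabla f\cdot\nabla h_N\Big].
\end{align*}
Taking $u=fh_N$ in \eqref{eq:f-weak}, and recalling that $f=1$ on the support of $\sigma$, we find
\[
\int f\,\nabla f\cdot\nabla h_N=\lambda\int h_N\,d\sigma-\int\big[|\nabla f|^2+Wf^2\big]h_N.
\]
Each potential term in \eqref{eq:form} equals $Z_N\int Wf^2h_N$. Altogether,
\[
\frac{\langle F_N,H_NF_N\rangle}{Z_N}=\frac{N(N-1)}2\Big(\int\big[|\nabla f|^2+Wf^2\big]h_N+\lambda\int h_N\,d\sigma\Big).
\]
By \eqref{eq:f-int}, each of the two terms in the parenthesis is at most $\lambda\|h_N\|_\infty$.
\end{proof}

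\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $E_1=0$ and $0\le E_N<\infty$ for every $N$, it suffices to show \eqref{eq:EN} for large $N$. The lower bound follows from Prop.~\ref{prop:lower}, because $\delta\ge0$. For the upper bound we choose $\ell=N^{-1/2}$ in Prop.~\ref{prop:upper}. With \eqref{eq:deff} and \eqref{eq:h-easy}, we obtain
\[
E_N\le\frac{2\pi N^2}{N-\frac12\log N-\log\fa}\,\Big(1-\frac4N\Big)^{-2}\le2\pi N+\pi\log N+C.
\]
Finally, let $\psi_N$ be a unit vector with energy at most $2\pi N+K$. Prop.~\ref{prop:lower} gives
\[
1-\langle\ph_0,\gamma_N\ph_0\rangle=\|Q_1\psi_N\|^2\le\frac{K+C}{5N},
\]
which is \eqref{eq:BEC}.
\end{proof}

\section{Analysis of the Pair Correlation $h_N$}\label{sec:h}

The logarithm in \eqref{eq:EN} comes from the small radius $\ell$ required by \eqref{eq:h-easy}. The following estimate allows us to keep $\ell$ fixed.

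\begin{prop}\label{prop:h}
For $\ell=1/4$, we have $\|h_N\|_\infty\le1+C/N$.
\end{prop}

\begin{proof}
Set $M_n=\|h_n\|_\infty$ for $2\le n\le N$, and $M_0=M_1=1$. Under the probability density $F_n^2/Z_n$, each $x_i$ is uniformly distributed, and each pair has the density $(f^2h_n)(x_i-x_j)$. In particular $\int f^2h_n=1$, so that $M_n\ge1$. We claim that
\begin{equation}\label{eq:rec}
M_{n+2}-1\le\frac CN+\frac12(M_n-1)\qquad\text{for }0\le n\le N-2.
\end{equation}
By induction, this gives $M_n\le1+2C/N$ for all $n\le N$, as desired.

To prove \eqref{eq:rec}, let $\bE$ and $\Var$ refer to the density $F_n^2/Z_n$, and let $\Theta(x)=\prod_{i=1}^n(1-v(x-x_i))$. By \eqref{eq:defh},
\[
h_{n+2}(x-y)=\frac{Z_n}{Z_{n+2}}\,\bE\big[\Theta(x)\Theta(y)\big].
\]
The law of $\Theta(x)$ does not depend on $x$. By Cauchy-Schwarz, the last expectation therefore differs from $(\bE\,\Theta(0))^2$ by at most $\Var\Theta(0)$. Moreover $Z_n/Z_{n+2}\le2$, by \eqref{eq:Z}. Hence $\max h_{n+2}-\min h_{n+2}\le4\Var\Theta(0)$. From $\int f^2h_{n+2}=1$ we also have $\min h_{n+2}\le(1-\|v\|_1)^{-1}\le1+C/N$. Thus
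\begin{equation}\label{eq:M-var}
M_{n+2}-1\le C/N+4\Var\Theta(0).
\end{equation}
We compare $\Theta(0)$ with $e^{-S}$, where $S=\sum_{i=1}^nv(x_i)\ge0$. Since $0\le e^{-t}-(1-t)\le t^2/2$ for $t\in[0;1]$, replacing one factor at a time shows that
\[
0\le e^{-S}-\Theta(0)\le\min\Big\{1,\ \frac12\sum_{i=1}^nv(x_i)^2\Big\}.
\]
It follows that $\bE\,(e^{-S}-\Theta(0))^2\le N\|v\|_2^2/2\le C/N$. Also $\Var e^{-S}\le\Var S$, because $e^{-t}$ is $1$-Lipschitz for $t\ge0$. Therefore
\begin{equation}\label{eq:var}
\Var\Theta(0)\le2\Var S+C/N.
\end{equation}
Finally, the pair density is bounded by $M_n$, and $N\|v\|_1\le1/4$ by Lemma \ref{lm:f} ii). Hence
\[
\Var S\le n\|v\|_2^2+n(n-1)M_n\|v\|_1^2-n^2\|v\|_1^2\le\frac CN+\frac1{16}(M_n-1).
\]
Together with \eqref{eq:M-var} and \eqref{eq:var}, this proves \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nolog}]
For $\ell=1/4$ we have $N\lambda\le2\pi+C/N$. Prop.~\ref{prop:upper} and Prop.~\ref{prop:h} then give $E_N\le N(2\pi+C/N)(1+C/N)\le2\pi N+C$.
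\end{proof}

\appendix

\section{Properties of the Truncated Scattering Solution}\label{app:f}

\begin{proof}[Proof of Lemma \ref{lm:f}]
Rescaling \eqref{eq:phi}, we see that $f$ is radial and non-negative on the disk $B_\ell$, that $\Delta f=Wf$ there, and that
\[
f(x)=1-\frac\lambda{2\pi}\log(\ell/|x|)\qquad\text{for }\ell/2<|x|\le\ell.
\]
Since $f\in H^1(B_\ell)\subset L^{15}(B_\ell)$ and $W\in L^3$, we have $Wf\in L^{5/2}(B_\ell)$. By elliptic regularity and the explicit form near the boundary, $f\in W^{2,5/2}(B_\ell)\subset C^1(\overline{B_\ell})$. As $f=1$ outside $B_\ell$, it is Lipschitz on $\Lambda$. Its radial derivative at $|x|=\ell$, taken from inside, is $\lambda/(2\pi\ell)$. Green's formula on $B_\ell$ now gives \eqref{eq:f-weak}, and thus \eqref{eq:f-int}.

For $0<r<\ell$, the divergence theorem and \eqref{eq:f-int} show that
\[
0\le2\pi r\,\partial_rf=\int_{B_r}Wf\le\lambda.
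\]
Integrating $\partial_rf$ from $|x|$ to $\ell$, we find $0\le1-f(x)\le(\lambda/2\pi)\log(\ell/|x|)$. Hence $f\le1$ and
\[
0\le v(x)\le2(1-f(x))\le\frac\lambda\pi\log(\ell/|x|)\qquad\text{for }0<|x|\le\ell,
\]
while $v=0$ outside $B_\ell$. This gives $\|v\|_1\le\lambda\ell^2/2$ and $\|v\|_2^2\le\lambda^2\ell^2/(2\pi)$. Part ii) follows, since $\lambda\le8/N$.
\end{proof}

\end{document}
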